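\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title[A signed box test on the bidisc]{A signed box test for Carleson measures of weighted Dirichlet spaces on the bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
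\keywords{Carleson measure; Weighted Dirichlet space; Bidisc; Testing condition; Product weights}
\subjclass[2020]{Primary 32A37; Secondary 31C20, 42B35, 46E22}

\begin{abstract}
We characterize the Carleson measures of the space of holomorphic functions on the bidisc
with reproducing kernel $(1-z_1\bar y_1)^{-\gamma_1}(1-z_2\bar y_2)^{-\gamma_2}$, for all
$0<\gamma_1,\gamma_2<1$. A positive measure is Carleson if and only if the signed energy of
its restriction to each Carleson box is bounded by a fixed multiple of the mass of that box.
Earlier criteria replace the kernel by its modulus. We show that this replacement is valid
exactly when $\gamma_1+\gamma_2<1$, so that cancellation is essential in the remaining range.
As a consequence of the characterization, the weak and strong embeddings are equivalent.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC:intro}
We consider the weighted Dirichlet spaces $\cD_\gamma$ on the bidisc,
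$\gamma=(\gamma_1,\gamma_2)\in(0,1)^2$, with reproducing kernel
\[
 k(z,y)=(1-z_1\bar y_1)^{-\gamma_1}(1-z_2\bar y_2)^{-\gamma_2}
 =\sum_{n\in\mathbb N_0^2}\omega_nz^n\bar y^n .
\]
Thus $\|F\|_\gamma^2=\sum_n|\widehat F(n)|^2/\omega_n$ and
$\omega_n\asymp\prod_j(n_j+1)^{\gamma_j-1}$.
For a finite positive Borel measure $\sigma$ on $\overline\D{}^2$, let $[\sigma]_C$ be the least
constant such that
\begin{equation}\label{EQ:Carleson}
 \int|F|^2\,d\sigma\le[\sigma]_C\|F\|_\gamma^2\qquad\text{for all polynomials }F.
\end{equation}
If $\sigma$ is carried by $\D^2$, then $[\sigma]_C<\infty$ says that $\sigma$ is a Carleson measure
for $\cD_\gamma$. If it is carried by $\T^2$, then \eqref{EQ:Carleson} is a Pitt inequality for
power series, with a product weight on one side and an arbitrary measure on the other.
The \emph{signed energy} of a finite positive measure $\mu$ is
\begin{equation}\label{EQ:energy}
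 \cE(\mu)=\sum_n\omega_n\Big|\int y^n\,d\mu(y)\Big|^2
 =\sup_{r<1}\iint k(ry,ry')\,d\mu(y)\,d\mu(y').
\end{equation}
Let $[\sigma]_B$ be the least constant such that
\begin{equation}\label{EQ:box}
 \cE(\sigma|_S)\le[\sigma]_B\,\sigma(S)\qquad\text{for all }S=S(I)\times S(J),
\end{equation}
where $S(I)$ and $S(J)$ are the Carleson boxes over arbitrary arcs $I,J\subset\T$.

Theorem~\ref{TH:main} shows that, for every $\gamma\in(0,1)^2$ and every $\sigma$,
\begin{equation}\label{EQ:main-intro}
 [\sigma]_B\le[\sigma]_C\le C_\gamma[\sigma]_B .
\end{equation}
No doubling, regularity or product structure is required of $\sigma$.
Proposition~\ref{PROP:sharp} shows that $k$ can be replaced by $|k|$ in \eqref{EQ:box} if and only if
$\gamma_1+\gamma_2<1$. When $\gamma_1+\gamma_2\ge1$ there are Carleson measures with
$\iint|k|\,d\sigma\,d\sigma=\infty$.

On the disc, Carleson measures of Dirichlet-type spaces were described by capacities in
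\cite{Ste80} and by testing conditions in \cite{KS88,ARS02}. The unweighted Dirichlet space of
the bidisc was treated in \cite{AMPS23}. For product weights, one box test characterizes the Carleson
embedding on products of two trees \cite{AMPVZ19} and three trees \cite{MPVZ20}.
Paparizos and Psaromiligkos \cite{PP26} recently extended this to any number of trees, and applied it
to the classical Dirichlet space of the polydisc. These embedding theorems concern positive kernels,
and they reach holomorphic spaces through the comparison $\operatorname{Re}k\asymp|k|$.

The closest earlier work is that of Mozolyako, Psaromiligkos, Volberg and Zorin-Kranich
\cite[Section 2]{MPVZ20}. They consider the present spaces, with $s_j=1-\gamma_j$, characterize
their Carleson measures for small $\gamma_j$, and leave the other parameters open.
On the bidisc their argument works for $\gamma_1+\gamma_2<1$, and by Proposition~\ref{PROP:sharp}
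its conclusion is false beyond that range. The estimate \eqref{EQ:main-intro} settles the
problem on the bidisc. The analogous loss of positivity on the unit ball, which is a one-parameter
problem, was overcome in \cite{ARS08,Tch08,VW12}.

Our strategy is taken from Tokmagambetov's proof of the signed Boas equivalence
\cite[Section 7]{Tok26}. There the modulus of a function on each box of a geometric grid is bounded
by a signed average plus an oscillation. The oscillations are then absorbed by the norm under
estimation, once that norm is known to be finite. We apply this scheme to the Poisson integral $u$
of $\sigma$. The test \eqref{EQ:box} controls the signed quantity $\p_1\p_2u$, whereas Green's
formula also produces $\p_1\bar\p_2u$. The two have the same modulus up to a mixed oscillation of
$\log u$, which is summable along each row and each column of the dyadic grid.

The norm of the operator with kernel $|k|$ cannot absorb the errors, since it may be infinite.
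We use only the part of that operator generated by pairs of rectangles that cross.
Proposition~\ref{PROP:cross}, which bounds the signed term by the square root of this crossing part,
is the main new tool. The dyadic model and the product rule for potentials follow
\cite{AMPS23,MPVZ20}. All implied constants in $\lesssim$ and $\asymp$ depend on $\gamma$ alone.

\section{Dyadic potentials}\label{SEC:dyadic}
\subsection{Notation}
Let $m$ be normalized Lebesgue measure on $\T$ or $\T^2$, and let $dA$ be area measure.
Arcs are half-open and $|I|=m(I)$. We denote by $e_I$ the midpoint of $I$ and by $\lambda I$ the
concentric arc of length $\min(1,\lambda|I|)$. Put
\[
 S(I)=\{y\in\overline\D:\ 1-|y|\le|I|,\ y/|y|\in I\},\qquad S(\T)=\overline\D .
\]
Let $\cT$ be the family of dyadic arcs, including $\T$. For $I\in\cT$ put $z_I=(1-|I|)e_I$ and
$Q_I=\{z\in S(I):1-|z|>|I|/2\}$. The sets $Q_I$ partition $\D$, and their hyperbolic
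$1$-neighbourhoods $Q_I^*$ have bounded overlap. For $R=I\times J\in\cT^2$ we write
$|R|=|I||J|$, $z_R=(z_I,z_J)$, $Q_R=Q_I\times Q_J$, $Q_R^*=Q_I^*\times Q_J^*$, and
\[
 w_j(I)=|I|^{-\gamma_j},\qquad w(R)=w_1(I)w_2(J),\qquad \|f\|^2=\sum_R\frac{f(R)^2}{w(R)} .
\]
Functions on $\cT$ and $\cT^2$ are nonnegative, and $\subset$ allows equality.

The function $\rho(z,y)=|1-z\bar y|$ satisfies the triangle inequality on $\overline\D$ up to a constant,
and $\rho(z,y)\asymp|I|+|e_I-y|$ for $z\in Q_I^*$. Set
\[
 P(z,y)=\frac{1-|zy|^2}{\rho(z,y)^2},\qquad
 \Phi_I(y)=\frac{|I|^2}{\rho(z_I,y)^2},
\]
\[
 \Psi_I(y)=|I|P(z_I,y)\asymp\frac{|I|(|I|+1-|y|)}{\rho(z_I,y)^2},
\]
and $\Phi_R(y)=\Phi_I(y_1)\Phi_J(y_2)$. Then $\Phi_I\lesssim\Psi_I$ on $\overline\D$ and
$\Phi_I\asymp\Psi_I$ on $\T$. The stated properties of $\rho$ give
\begin{gather}
 \Psi_I\lesssim\sum_{l\ge0,\ 2^l|I|\le1}2^{-l}\one_{S(2^lI)},\label{EQ:annuli}\\
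 \Psi_I(y)\lesssim\frac{|I|}{|I_0|}\Psi_{I_0}(y)\qquad(I\subset I_0,\ y\notin S(3I_0)),\label{EQ:far}\\
 \Phi_I(y)\Phi_{I'}(y)\lesssim\Phi_{I'}(z_I)\Phi_I(y)+\Phi_I(z_{I'})\Phi_{I'}(y).\label{EQ:3G}
\end{gather}
We use three operators on $\cT$:
\[
 Hf(I)=\sum_{I'\supset I}f(I'),\qquad Kf(I)=\sum_{I'}\Phi_{I'}(z_I)f(I'),
\]
\[
 Mf(I)=\sum_{|I'|\le|I|}\Psi_{I'}(z_I)f(I').
\]
On $\cT^2$, a subscript $1$ or $2$ indicates the variable in which the operator acts.

\subsection{One-variable estimates}
The first lemma is a form of the known Carleson embedding on a tree; compare \cite{ARS02}.
We include the proof because $s$ will not be a measure.

\begin{lemma}\label{LM:tree}
Let $v>0$ and $s\ge0$ satisfy $\sum_{I\subset I_0}v(I)s(I)^2\le As(I_0)$ for all $I_0\in\cT$. Then
\[
 \sum_Is\,f\,Hf\le2A\sum_I\frac{f^2}{v}.
\]
If also $\sum_{I\subset I_0}n(I)\le Ls(I_0)$ for all $I_0$, then
$\sum_In\,(Hf)^2\le4AL\sum_If^2/v$.
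\end{lemma}
\begin{proof}
We may take $f$ finitely supported, so that $E=\sum s\,f\,Hf$ is finite.
Since $(Hf)^2\le2H(fHf)$, changing the order of summation gives $\sum n(Hf)^2\le2LE$.
The choice $n=vs^2$, $L=A$ and the Cauchy--Schwarz inequality give
$E\le(\sum f^2/v)^{1/2}(2AE)^{1/2}$. Both assertions follow.
\end{proof}

\begin{lemma}\label{LM:M}
For $j=1,2$, the operator $M$ is bounded in the norm $(\sum f^2/w_j)^{1/2}$, and
\[
 \sum_If(I)\Psi_I(y)\lesssim\sum_IMf(I)\one_{S(I)}(y),\qquad y\in\overline\D .
\]
In particular, $Kf\lesssim HMf$.
\end{lemma}
\begin{proof}
The part of $M$ with $|I'|=2^{-l}|I|$ has entries comparable to
$2^{-l}(1+\operatorname{dist}(I,I')/|I|)^{-2}$. Their sums over $I'$ are $O(1)$ and their sums over $I$ are
$O(2^{-l})$. By Schur's test its weighted norm is $O(2^{-l(1-\gamma_j)/2})$, which is summable.

Fix $y$ and $I'$. If $|I'|\ge1-|y|$, choose $I$ with $|I|=|I'|$ and $y\in S(I)$.
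Otherwise choose $I$ with $y\in Q_I$. In both cases $|I'|\le|I|$ and
$\Psi_{I'}(y)\asymp\Psi_{I'}(z_I)$, which proves the pointwise bound.
\end{proof}

\subsection{Averages over subrectangles}
\begin{lemma}\label{LM:avg}
For each finitely supported $f$ on $\cT^2$ there is a finitely supported $\tilde f$ with
$\|\tilde f\|\lesssim\|f\|$ and
\[
 \sum_{R\subset R'}\frac{|R|}{|R'|}H_1f(R)H_2f(R)\le H_1\tilde f(R')H_2\tilde f(R'),\qquad R'\in\cT^2 .
\]
\end{lemma}
\begin{proof}
Let $R'=I'\times J'$, and let $f_{i,l}(R')$ be the quadratic mean of $f$ over the $2^{i+l}$ rectangles
$I\times J\subset R'$ with $|I|=2^{-i}|I'|$ and $|J|=2^{-l}|J'|$. Then
$\|f_{i,l}\|^2\le2^{-i(1-\gamma_1)-l(1-\gamma_2)}\|f\|^2$. Put $\tilde f=\sum_{i,l\ge0}f_{i,l}$.

Separate the ancestors of $I$ that contain $I'$ from the others. By Minkowski's inequality, the
quadratic mean of $H_1f$ over the same $2^{i+l}$ rectangles is at most
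\[
 H_1f_{0,l}(R')+\sum_{j=1}^if_{j,l}(R')\le H_1\Big(\sum_{j\ge0}f_{j,l}\Big)(R').
\]
Likewise the quadratic mean of $H_2f$ is at most $H_2(\sum_{j\ge0}f_{i,j})(R')$.
Apply the Cauchy--Schwarz inequality for each $(i,l)$, and sum over $i$ and $l$.
\end{proof}

\section{A crossing inequality}\label{SEC:cross}
The product $H_1f(R)H_2f(R)$ is a sum over pairs of rectangles with intersection $R$, one of which is
at least as wide and the other at least as tall as its partner. This section estimates such products;
the measure $\sigma$ plays no role in it.

Let $\cT_N$ consist of the dyadic arcs of length at least $2^{-N}$.
For $h>0$ on $\cT_N$ and $J\subset J'$ in $\cT_N$, define
\[
 \kappa^-(J')=\sum_{L\supset J'}h(L),\qquad
 \kappa^+(J,J')=\sum_{J\subset L\subset J'}h(L),
\]
\[
 \kappa(J,J')=\min(\kappa^-,\kappa^+)^{3/4}\max(\kappa^-,\kappa^+)^{1/4}.
\]

\begin{lemma}\label{LM:row}
For every nonzero $q\ge0$ on $\cT_N$ there is $h>0$ on $\cT_N$ such that
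\[
 \sum_{J}\frac{h(J)^2}{w_2(J)}\le11\sum_Jq(J),\qquad
 w_2(J')\sum_{J\subset J'}\frac{q(J)}{\kappa(J,J')}\le h(J')\quad(J'\in\cT_N).
\]
\end{lemma}
\begin{proof}
For any $h>0$, let $Th(J')$ be the left side of the second inequality.
Fix $J$ and put $t=Hh(J)$. Then $\max(\kappa^-,\kappa^+)\ge t/2$. Comparison with
$\int_0^tx^{-3/4}dx$ gives $\sum_{J'\supset J}h(J')(\kappa^\pm)^{-3/4}\le4t^{1/4}$ for either sign.
Hence $\sum_{J'\supset J}h(J')/\kappa(J,J')\le8\cdot2^{1/4}<10$, and therefore
\[
 \sum_{J'}\frac{h(J')\,Th(J')}{w_2(J')}\le10\sum_Jq(J).
\]
Choose $\epsilon>0$ with $\epsilon^2\sum_{\cT_N}1/w_2\le\sum q$. The continuous map
$h\mapsto\max(\epsilon,\sqrt{h\,Th})$ sends the nonempty compact convex set
$\{h\ge\epsilon:\sum h^2/w_2\le11\sum q\}$ into itself. By Brouwer's theorem it has a fixed point,
and a fixed point satisfies $h\ge Th$.
\end{proof}

\begin{prop}\label{PROP:cross}
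Let $\theta\ge0$ on $\cT^2$, and put $c=w\theta^2$ and $c^*(R)=\sum_{R'\subset R}c(R')$.
For each finitely supported $f$ there is a finitely supported $h$ with $\|h\|\lesssim\|f\|$ and
\[
 \sum_R\theta\,H_1f\,H_2f\lesssim\|f\|\Big(\sum_Rc^*\,H_1h\,H_2h\Big)^{1/2}.
\]
\end{prop}
\begin{proof}
Let $f$ be supported in $\cT_N^2$. All arcs in this proof belong to $\cT_N$.
Put $q_{I'}(J)=f(I'\times J)^2/w_2(J)$ and
\[
 Y(I,J')=\sum_{I'\supset I}\ \sum_{J\subset J'}\sqrt{c(I\times J)\,q_{I'}(J)} .
\]
The left side of the assertion equals $\sum_{I,J'}f(I\times J')w_1(I)^{-1/2}Y(I,J')$.
It is therefore at most $\|f\|\,D(Y)$, where
\[
 D(Y)^2=\sum_{I,J'}w_2(J')Y(I,J')^2 .
\]

\emph{Step 1: a majorant for each row.}
Apply Lemma~\ref{LM:row} to each nonzero $q_{I'}$. Denote the resulting function by
$h(I'\times\cdot)$ and the associated quantities by $\kappa^\pm_{I'}$, $\kappa_{I'}$.
Set $h=0$ elsewhere, and omit the rows with $q_{I'}=0$ from all sums. Then $\|h\|^2\le11\|f\|^2$.
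With $\mu_{I'}(J,J')=q_{I'}(J)/\kappa_{I'}(J,J')$ we have
\begin{equation}\label{EQ:flux}
 w_2(J')\sum_{J\subset J'}\mu_{I'}(J,J')\le h(I'\times J').
\end{equation}

\emph{Step 2: division into classes.}
For $i\in\mathbb Z$, let $Y_i(I,J')$ consist of the terms of $Y(I,J')$ with
$2^i\le\kappa^-_{I'}(J')/\kappa^+_{I'}(J,J')<2^{i+1}$. For such terms,
\[
 \kappa_{I'}\asymp2^{-|i|/4}2^{-i/2}\kappa^-_{I'}\asymp2^{-|i|/4}2^{i/2}\kappa^+_{I'} .
\]
Expand $Y_i(I,J')^2$ as a sum over two pairs $(I',J)$ and $(I'',L)$. The arcs $I'$ and $I''$ both
contain $I$, so at the cost of a factor $2$ we may assume $I'\subset I''$. Use the first expression
for $\kappa_{I'}$ and the second for $\kappa_{I''}$. This gives
\[
 q_{I'}(J)q_{I''}(L)\lesssim2^{-|i|/2}\mu_{I'}(J,J')\,\mu_{I''}(L,J')\,\kappa^-_{I'}(J')\,\kappa^+_{I''}(L,J').
\]
By the inequality of arithmetic and geometric means, the corresponding term of $Y_i(I,J')^2$ is at
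most a constant times $2^{-|i|/4}$ times
\begin{equation}\label{EQ:two}
 c(I\times J)\,\kappa^-_{I'}(J')\,\mu_{I''}(L,J')
 +c(I\times L)\,\kappa^+_{I''}(L,J')\,\mu_{I'}(J,J').
\end{equation}

\emph{Step 3: summation.}
Multiply \eqref{EQ:two} by $w_2(J')$, discard the restriction to the class $i$, and sum over
$I\subset I'\subset I''$ and $J,L\subset J'$.

In the first term, \eqref{EQ:flux} bounds the sum over $L$ and $I''$ by $H_1h(I'\times J')$.
Moreover $\kappa^-_{I'}(J')=H_2h(I'\times J')$, and the sum over $I,J$ gives at most $c^*(I'\times J')$.
The total is at most $\sum c^*H_1hH_2h$.

In the second term, \eqref{EQ:flux} bounds the sum over $J$ by $h(I'\times J')$. Write
\[
 \kappa^+_{I''}(L,J')=\sum_{L\subset J''\subset J'}h(I''\times J'')
\]
and fix $I'\times J''$. The sums over $J'$, over $I''$, and over $I,L$ give at most $H_2h$, $H_1h$ and $c^*$,
respectively, all evaluated at $I'\times J''$. The total has the same bound.

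Thus $D(Y_i)^2\lesssim2^{-|i|/4}\sum c^*H_1hH_2h$, and $D(Y)\le\sum_iD(Y_i)$ completes the proof.
\end{proof}

\section{The Poisson integral under the box test}\label{SEC:Poisson}
Let $\sigma\ne0$ and $A=[\sigma]_B<\infty$. The function
\[
 u(z)=\int P(z_1,y_1)P(z_2,y_2)\,d\sigma(y)
\]
is positive and harmonic in each variable. Define
\[
 s(R)=|R|\,u(z_R),\qquad
 \theta(R)=|R|^2\Big(\avg_{Q_R^*}|\p_1\p_2u|^2\Big)^{1/2},\qquad c=w\theta^2 .
\]
We have $\p_zP(z,y)=\bar y(1-z\bar y)^{-2}$, whose modulus is at most $P(z,y)/(1-|z|)$.
Hence, on $Q_R^*$,
\begin{equation}\label{EQ:Harnack}
 u\asymp u(z_R),\qquad
 |I||\p_1u|+|J||\p_2u|+|R|\big(|\p_1\p_2u|+|\p_1\bar\p_2u|\big)\lesssim u(z_R).
\end{equation}
In particular $\theta\lesssim s$, and this holds for the Poisson integral of any positive measure.
The submean inequality gives $|R|^2\sup_{Q_R}|\p_1\p_2u|\lesssim\theta(R)$.

\subsection{Rows, columns and rectangles}
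\begin{lemma}\label{LM:axis}
For all $I_0,J\in\cT$,
\begin{equation}\label{EQ:axis}
 \sum_{I\subset I_0}w(I\times J)s(I\times J)^2\lesssim A\,s(I_0\times J).
\end{equation}
The same estimate holds with the two variables interchanged.
\end{lemma}
\begin{proof}
\emph{Step 1: freezing the phase in the second variable.}
Let $J$ be any arc and let $\Lambda$ be a large constant. Put $\zeta=(1-\Lambda|J|)e_J$ if $\Lambda|J|<1$,
and $\zeta=0$ otherwise. Let
\[
 \chi(y)=(1-|\zeta|^2)^{\gamma_2/2}(1-y\bar\zeta)^{-\gamma_2}
\]
be the normalized reproducing kernel at $\zeta$. If $y\in S(J)$ and $0<1-r\le|J|$, then either $\chi=1$ or
$1-ry\bar\zeta=\Lambda|J|+O(|J|)$. We can therefore fix $\Lambda=\Lambda(\gamma)$ so that
\[
 |\arg\chi(ry)|\le(1-\gamma_1)\pi/8,\qquad |\chi(ry)|^2\asymp w_2(J).
\]
The kernel $(1-y\bar y')^{-\gamma_2}-\chi(y)\overline{\chi(y')}$ is positive definite.
By the Schur product theorem, for $S=S(I)\times S(J)$,
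\[
 \cE(\sigma|_S)\ge\operatorname{Re}\iint_{S\times S}(1-r^2y_1\bar y_1')^{-\gamma_1}
 \chi(ry_2)\overline{\chi(ry_2')}\,d\sigma\,d\sigma .
\]
The argument of the integrand has modulus at most $(1+\gamma_1)\pi/4<\pi/2$.
Put $\nu_J(E)=w_2(J)\sigma(E\times S(J))$ and let $r\to1$. Fatou's lemma and \eqref{EQ:box} give
\begin{equation}\label{EQ:1d}
 \iint_{S(I)\times S(I)}\rho^{-\gamma_1}\,d\nu_J\,d\nu_J\lesssim A\,\nu_J(S(I))
 \qquad\text{for every arc }I.
\end{equation}

\emph{Step 2: a one-variable embedding.}
We claim that $\nu=\nu_J$ satisfies
\begin{equation}\label{EQ:nu}
 \nu(S(I))\lesssim A|I|^{\gamma_1},\qquad
 \int\Big(\sum_If(I)\Psi_I\Big)^2d\nu\lesssim A\sum_I\frac{f(I)^2}{w_1(I)},
\end{equation}
the first for all arcs $I$. That estimate follows from \eqref{EQ:1d}, since $\rho\lesssim|I|$ on $S(I)\times S(I)$.
For the second, note that
$\sum_{I\in\cT}w_1(I)\one_{S(I)}(y)\one_{S(I)}(y')\lesssim\rho(y,y')^{-\gamma_1}$.
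By \eqref{EQ:1d}, Lemma~\ref{LM:tree} applies to the function $I\mapsto\nu(S(I))$ with $v=w_1$. Thus
\[
 \int\Big(\sum_Ih(I)\one_{S(I)}\Big)^2d\nu\le2\sum_I\nu(S(I))\,h(I)Hh(I)\lesssim A\sum_I\frac{h(I)^2}{w_1(I)} .
\]
Take $h=Mf$ and use Lemma~\ref{LM:M}.

\emph{Step 3: Poisson tails.}
Now let $J\in\cT$, and let $\nu$ be the first marginal of $w_2(J)\Psi_J(y_2)\,d\sigma(y)$.
By \eqref{EQ:annuli}, $\nu\lesssim\sum_l2^{-l(1-\gamma_2)}\nu_{2^lJ}$, so $\nu$ also satisfies \eqref{EQ:nu}.
Another use of \eqref{EQ:annuli} gives $w_1(I_0)\int\Psi_{I_0}d\nu\lesssim A$.
Put $E=S(3I_0)$. The dual form of the embedding in \eqref{EQ:nu}, applied to $\one_E$, yields
\[
 \sum_Iw_1(I)\Big(\int_E\Psi_I\,d\nu\Big)^2\lesssim A\nu(E)\lesssim A\int\Psi_{I_0}\,d\nu .
\]
Outside $E$ we use \eqref{EQ:far} together with
\begin{equation}\label{EQ:geom}
 \sum_{I\subset I_0}w_1(I)\frac{|I|^2}{|I_0|^2}\lesssim w_1(I_0).
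\end{equation}
This gives
\[
 \sum_{I\subset I_0}w_1(I)\Big(\int_{E^c}\Psi_I\,d\nu\Big)^2
 \lesssim w_1(I_0)\Big(\int\Psi_{I_0}\,d\nu\Big)^2\lesssim A\int\Psi_{I_0}\,d\nu .
\]
Since $\int\Psi_I\,d\nu=w_2(J)s(I\times J)$, the last two estimates prove \eqref{EQ:axis}.
\end{proof}

\begin{lemma}\label{LM:pack}
For every $R_0\in\cT^2$ we have $c^*(R_0)=\sum_{R\subset R_0}c(R)\lesssim A\,s(R_0)$.
\end{lemma}
\begin{proof}
Let $R_0=I_0\times J_0$ and write $\sigma=\sigma_0+\sigma_1+\sigma_2$. Here $\sigma_0$ is the restriction of $\sigma$ to
$S=S(3I_0)\times S(3J_0)$, and $\sigma_1$ is its restriction to $\{y_1\notin S(3I_0)\}$.
Let $u_i,\theta_i$ correspond to $\sigma_i$, so that $\theta\le\theta_0+\theta_1+\theta_2$.
Expansion in power series gives
\begin{align*}
 \sum_Rw\theta_0^2&\lesssim\int_{\D^2}|\p_1\p_2u_0|^2\prod_j(1-|z_j|)^{2-\gamma_j}\,dA(z_1)\,dA(z_2)\\
 &\asymp\sum_{n_1,n_2\ge1}n_1^{\gamma_1-1}n_2^{\gamma_2-1}\Big|\int y^n\,d\sigma_0\Big|^2
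 \lesssim A\sigma(S)\lesssim A\,s(R_0).
\end{align*}
For $I\subset I_0$, the estimates \eqref{EQ:Harnack} and \eqref{EQ:far} give
$\theta_1(I\times J)\lesssim(|I|/|I_0|)\,s(I_0\times J)$. By \eqref{EQ:geom} and Lemma~\ref{LM:axis},
\[
 \sum_{R\subset R_0}w\theta_1^2\lesssim\sum_{J\subset J_0}w(I_0\times J)s(I_0\times J)^2\lesssim A\,s(R_0).
\]
The measure $\sigma_2$ is carried by $\{y_2\notin S(3J_0)\}$ and is treated symmetrically.
\end{proof}

\subsection{Mixed oscillation}
Call $\sigma$ \emph{regular} if $u$ extends to a positive function, harmonic in each variable,
on a neighbourhood of $\overline\D{}^2$. We use Green's formula in the form
\begin{equation}\label{EQ:Green}
 \int_\T P(z,\zeta)\varphi(\zeta)\,dm(\zeta)=\varphi(z)+G\Delta\varphi(z),
\end{equation}
where $G\psi(z)=\frac1{2\pi}\int_\D g(z,\zeta)\psi(\zeta)\,dA(\zeta)$ and
$g(z,\zeta)=\log|(1-\bar z\zeta)/(z-\zeta)|$. The function $g(z,\zeta)$ is bounded below by a multiple of
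$(1-|z|)(1-|\zeta|)/\rho(z,\zeta)^2$. It is comparable to this quantity except for an integrable
logarithmic singularity at $\zeta=z$. In particular,
\begin{equation}\label{EQ:Gbound}
 |I|\,|G\psi(z_I)|\lesssim\sum_{I'}\Phi_I(z_{I'})\,|I'|^3\sup_{Q_{I'}}|\psi| .
\end{equation}
We measure the mixed oscillation of $\log u$ by
\[
 \Omega^2=|\p_1\p_2\log u|^2+|\p_1\bar\p_2\log u|^2,\qquad
 \eta(R)=s(R)\,|R|^2\avg_{Q_R^*}\Omega^2 .
\]

\begin{lemma}\label{LM:osc}
Let $\sigma$ be regular. Then
\begin{equation}\label{EQ:osc}
 |R|^2\sup_{Q_R}\big(|\p_1\p_2u|+|\p_1\bar\p_2u|\big)\lesssim\theta(R)+\sqrt{s(R)\eta(R)},
\end{equation}
and
\begin{equation}\label{EQ:eta}
 \sum_{J\subset J_0}\eta(I\times J)\lesssim s(I\times J_0),\qquad
 \sum_{I\subset I_0}\eta(I\times J)\lesssim s(I_0\times J).
\end{equation}
\end{lemma}
\begin{proof}
Put $\ell=\log u$. Then
\[
 \p_1\p_2u=u(\p_1\p_2\ell+\p_1\ell\,\p_2\ell),\qquad
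 \p_1\bar\p_2u=u(\p_1\bar\p_2\ell+\p_1\ell\,\bar\p_2\ell).
\]
Since $\ell$ is real, $|\p_2\ell|=|\bar\p_2\ell|$. Consequently
$|\p_1\bar\p_2u|\le|\p_1\p_2u|+2u\Omega$. The function $\p_1\bar\p_2u$ is holomorphic in $z_1$ and
antiholomorphic in $z_2$, so the submean inequality gives \eqref{EQ:osc}.

Fix $z_1\in Q_I^*$. The functions $u$ and $\p_1u$ are harmonic in $z_2$. Hence
$\varphi=|\p_1u|^2/u$ satisfies
\[
 \Delta_2\varphi=2u|\nabla_2(\p_1u/u)|^2=4u\Omega^2,\qquad 0\le\varphi\lesssim u/|I|^2 .
\]
For $J\subset J_0$ and $z_2\in Q_J^*$ we have $g(z_{J_0},z_2)\gtrsim|J|/|J_0|$.
Thus \eqref{EQ:Green} at the point $z_{J_0}$ gives
\[
 \sum_{J\subset J_0}|J|\int_{Q_J^*}u\Omega^2\,dA(z_2)\lesssim\frac{|J_0|}{|I|^2}\,u(z_1,z_{J_0}).
\]
Multiply by $|I|$ and integrate over $z_1\in Q_I^*$. As $\eta(R)\asymp|R|\int_{Q_R^*}u\Omega^2$, this proves
the first estimate in \eqref{EQ:eta}. The second follows because $\Omega$ is symmetric in the two variables.
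\end{proof}

\section{Absorption of the crossing form}\label{SEC:absorb}
\begin{prop}\label{PROP:absorb}
If $\sigma$ is regular and $A=[\sigma]_B<\infty$, then for all $f,h\ge0$ on $\cT^2$
\begin{equation}\label{EQ:absorb}
 \sum_Rs\,H_1f\,H_2h\lesssim A\|f\|\|h\| .
\end{equation}
\end{prop}
\begin{proof}
Put $\cC(f)=\sum sH_1fH_2f$, and let $\Gamma$ be the supremum of $\cC(f)$ over finitely supported $f$ with
$\|f\|\le1$. It suffices to show that $\Gamma\lesssim A$. Indeed, \eqref{EQ:absorb} then follows from monotone
convergence applied to $f/\|f\|+h/\|h\|$.

\emph{Step 1: finiteness.}
Since $u$ is bounded, $s(R)\le|R|\sup u$. Lemma~\ref{LM:avg} with $R'=\T^2$ shows that $\Gamma<\infty$.

\emph{Step 2: signed term and errors.}
Integration along the radii to $z_I$ and $z_J$ gives
\[
 u(z_R)\lesssim u(z_I,0)+u(0,z_J)+\sum_{R'\supset R}|R'|\sup_{Q_{R'}}\big(|\p_1\p_2u|+|\p_1\bar\p_2u|\big).
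\]
Let $\mathcal O$ be the family of rectangles with a side equal to $\T$. By \eqref{EQ:osc},
\[
 s(R)\lesssim\sum_{R'\supset R}\frac{|R|}{|R'|}\big(\theta+\sqrt{s\eta}+s\one_{\mathcal O}\big)(R').
\]
Let $f$ be finitely supported with $\|f\|\le1$, and take $\tilde f$ from Lemma~\ref{LM:avg}. Then
\begin{equation}\label{EQ:three}
 \cC(f)\lesssim\sum_R\big(\theta+\sqrt{s\eta}+s\one_{\mathcal O}\big)\,H_1\tilde f\,H_2\tilde f .
\end{equation}

\emph{Step 3: the three sums.}
By Proposition~\ref{PROP:cross} and Lemma~\ref{LM:pack}, the sum with $\theta$ is
$\lesssim(A\,\cC(h))^{1/2}$ for some finitely supported $h$ with $\|h\|\lesssim1$. It is therefore
$\lesssim\sqrt{A\Gamma}$.

For each fixed $J$, apply Lemma~\ref{LM:tree} in the variable $I$ with $v=w(\cdot\times J)$ and
$n=\eta(\cdot\times J)$. Its hypotheses are \eqref{EQ:axis} and \eqref{EQ:eta}. Summing over $J$ gives
$\sum\eta(H_1\tilde f)^2\lesssim A$, and symmetrically $\sum\eta(H_2\tilde f)^2\lesssim A$. Hence
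\[
 \sum\sqrt{s\eta}\,H_1\tilde fH_2\tilde f
 \le\cC(\tilde f)^{1/2}\Big(\sum\eta\,H_1\tilde fH_2\tilde f\Big)^{1/2}\lesssim\sqrt{A\Gamma}.
\]

On rectangles $I\times\T$ we have $H_2\tilde f=\tilde f$, and on rectangles $\T\times J$ we have
$H_1\tilde f=\tilde f$. The first assertion of Lemma~\ref{LM:tree} bounds the sum over $\mathcal O$ by $CA$.

\emph{Step 4: absorption.}
Taking the supremum in \eqref{EQ:three}, we obtain $\Gamma\lesssim\sqrt{A\Gamma}+A$.
Since $\Gamma$ is finite, $\Gamma\lesssim A$.
\end{proof}

\section{The embedding theorem}\label{SEC:main}
For a finitely supported $a$ on $\cT^2$ put $\bK a(y)=\sum_Ra(R)\Phi_R(y)$ for $y\in\overline\D{}^2$,
and abbreviate $\bK a(R)=\bK a(z_R)$. For regular $\sigma$ we have $s>0$ and
\begin{equation}\label{EQ:sPhi}
 s(R)\asymp\int_{\T^2}\Phi_R\,u\,dm .
\end{equation}

\subsection{Potentials of the signed coefficients}
\begin{lemma}\label{LM:pot}
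Let $\sigma$ be regular and $A=[\sigma]_B<\infty$. Let $b\ge0$ be finitely supported with
$\sum cb^2\le1$, and put $a=cb/s$. Then
\[
 \|a\|\lesssim1,\qquad \sum_Rc\,(\bK a)^2\lesssim A^2,\qquad \int_{\T^2}(\bK a)^2u\,dm\lesssim A .
\]
\end{lemma}
\begin{proof}
We have $\|a\|^2=\sum cb^2\theta^2/s^2\lesssim1$. The sum $Z=\sum c(\bK a)^2$ is finite, because $\bK a$ is bounded
and $c$ is summable by Lemma~\ref{LM:pack}. Put
\[
 p=a\,\bK a+K_1a\,K_2a\qquad\text{on }\cT^2 .
\]
Since $K_ja\lesssim H_jM_ja$, Lemma~\ref{LM:M} and Proposition~\ref{PROP:absorb} give
\begin{equation}\label{EQ:sp}
 \sum_Rs\,p\lesssim\sum_Rc\,b\,\bK a+A\le\sqrt Z+A .
\end{equation}
Let $\bK^+a(R)$ be the part of $\bK a(R)$ coming from rectangles $I'\times J'$ with $|I'|\ge|I|$ and
$|J'|\ge|J|$. Expand the square and apply \eqref{EQ:3G} in each variable. This gives the product rules
\begin{equation}\label{EQ:product}
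 (\bK a)^2\lesssim\sum_Rp(R)\Phi_R\ \text{ on }\overline\D{}^2,\qquad
 (\bK^+a)^2\lesssim\bK^+p\ \text{ on }\cT^2 .
\end{equation}
For the second rule, note that every rectangle produced by \eqref{EQ:3G} takes its sides from the two
original rectangles.

Fix $R'$. Group the rectangles $R$ whose sides are no longer than the corresponding sides of $R'$
according to their ancestor $R''$ with the same side lengths as $R'$. By Lemma~\ref{LM:pack},
\[
 \sum_Rc(R)\Phi_{R'}(z_R)\lesssim A\sum_{R''}\Phi_{R'}(z_{R''})s(R'')\lesssim A\,s(R').
\]
The last step uses \eqref{EQ:sPhi} and the inequality
$\sum_{|I''|=|I'|}\Phi_{I'}(z_{I''})\Phi_{I''}\lesssim\Phi_{I'}$ on $\T$, which holds because the convolution of
the sequence $(1+|n|)^{-2}$ with itself is $O((1+|n|)^{-2})$.
Hence $\sum c(\bK^+a)^2\lesssim A\sum sp$.

The remaining terms satisfy
\[
 \bK a-\bK^+a\lesssim K_2M_1a+K_1M_2a\lesssim(H_1+H_2)M_1M_2a .
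\]
Apply Lemma~\ref{LM:tree} in each row and each column with $n=c$. Its hypotheses follow from
Lemmas~\ref{LM:axis} and \ref{LM:pack}. We get $\sum c(\bK a-\bK^+a)^2\lesssim A^2$.

Together with \eqref{EQ:sp}, these estimates give $Z\lesssim A\sqrt Z+A^2$, so $Z\lesssim A^2$.
Finally \eqref{EQ:product}, \eqref{EQ:sPhi} and \eqref{EQ:sp} give
$\int(\bK a)^2u\,dm\lesssim\sum sp\lesssim A$.
\end{proof}

\subsection{The main estimate}
\begin{thm}\label{TH:main}
Let $0<\gamma_1,\gamma_2<1$. There is a constant $C_\gamma$ such that
\[
 [\sigma]_B\le[\sigma]_C\le C_\gamma[\sigma]_B
\]
for every finite positive Borel measure $\sigma$ on $\overline\D{}^2$.
\end{thm}
\begin{proof}
The number $\cE(\sigma|_S)^{1/2}$ is the norm of the functional $F\mapsto\int_SF\,d\sigma$ on the polynomials
in $\cD_\gamma$. The first inequality therefore follows from the Cauchy--Schwarz inequality.
For the second, let $\sigma\ne0$ and $A=[\sigma]_B<\infty$.

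\emph{Step 1: reduction to regular measures.}
For $r<1$, let $\sigma_r$ be the average of the rotations of $\sigma$ by $\tau\in\T^2$ with respect to the
probability measure $P(r,\tau_1)P(r,\tau_2)\,dm(\tau)$. The constant $[\,\cdot\,]_B$ is invariant under
rotations and $\cE$ is convex, so $[\sigma_r]_B\le A$. The Poisson integral of $\sigma_r$ is $u(rz)$.
Thus $\sigma_r$ is regular. By subharmonicity in each variable,
\[
 \int|F(ry)|^2\,d\sigma(y)\le\int_{\T^2}|F(\zeta)|^2u(r\zeta)\,dm(\zeta).
\]
Letting $r\to1$, we see that it suffices to prove
\begin{equation}\label{EQ:goal}
 N:=\int_{\T^2}|F|^2u\,dm\lesssim A\|F\|_\gamma^2
\end{equation}
for regular $\sigma$. Multiplication by $z_1z_2$ preserves $|F|$ on $\T^2$ and changes the norm by a bounded
factor. We may therefore assume that the polynomial $F$ is divisible by $z_1z_2$.

Put $f(R)=|R|\sup_{Q_R}|\p_1\p_2F|$. The submean inequality gives
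\[
 \|f\|^2\lesssim\int_{\D^2}|\p_1\p_2F|^2\prod_j(1-|z_j|)^{\gamma_j}\,dA(z_1)\,dA(z_2)\lesssim\|F\|_\gamma^2 .
\]
Integrating along radii, and then inside $Q_R$, we obtain on $Q_R$
\begin{equation}\label{EQ:Fder}
\begin{gathered}
 |I||\p_1F|\lesssim H_2f(R),\qquad |J||\p_2F|\lesssim H_1f(R),\\
 |F-F(z_R)|\lesssim H_1f(R)+H_2f(R).
\end{gathered}
\end{equation}

\emph{Step 2: Green's formula at the origin.}
Apply \eqref{EQ:Green} in both variables to $|F|^2u$, which vanishes when $z_1z_2=0$. This gives
$N=G_1G_2\Delta_1\Delta_2(|F|^2u)(0,0)$. The modulus of $\Delta_1\Delta_2(|F|^2u)$ is at most a constant times
\begin{multline*}
 |\p_1\p_2F|^2u+|\p_1\p_2F|\big(|\p_1F||\p_2u|+|\p_2F||\p_1u|\big)\\
 +|\p_1F||\p_2F||\p_1\bar\p_2u|+|\p_1\p_2F||F||\p_1\p_2u| .
\end{multline*}
The Green weight of $Q_R$ is $O(|R|^3)$. Use \eqref{EQ:Harnack}, \eqref{EQ:Fder}, $\theta\lesssim s$ and
$f\le H_jf$, and then Proposition~\ref{PROP:absorb}. The result is
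\begin{equation}\label{EQ:N}
 N\lesssim\sum_Rs\,H_1f\,H_2f+\sum_R\theta(R)f(R)|F(z_R)|\lesssim A\|f\|^2+\|f\|\,X,
\end{equation}
where $X^2=\sum_Rc(R)|F(z_R)|^2$.

\emph{Step 3: Green's formula at $z_R$.}
We have $\Delta_j(Fu)=4\,\p_jF\,\bar\p_ju$ and
$\Delta_1\Delta_2(Fu)=16\,\p_1\p_2F\,\overline{\p_1\p_2u}$.
By \eqref{EQ:Green} in both variables, the Poisson integral of the boundary values of $Fu$ equals
\[
 Fu+G_1\Delta_1(Fu)+G_2\Delta_2(Fu)+G_1G_2\Delta_1\Delta_2(Fu).
\]
Evaluate this at $z_R$, multiply by $|R|$, and apply \eqref{EQ:Gbound}. We find
\begin{multline*}
 s(R)|F(z_R)|\lesssim\int_{\T^2}\Phi_R|F|u\,dm+\sum_{I'}\Phi_I(z_{I'})\,(sH_2f)(I'\times J)\\
 +\sum_{J'}\Phi_J(z_{J'})\,(sH_1f)(I\times J')+\sum_{R'}\Phi_R(z_{R'})\,(\theta f)(R').
\end{multline*}
Let $b$ and $a$ be as in Lemma~\ref{LM:pot}. Multiplying by $a(R)$ and summing gives
\begin{multline*}
 \sum_Rc(R)b(R)|F(z_R)|\lesssim\int_{\T^2}|F|\,\bK a\;u\,dm\\
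 +\sum_Rs\,(K_1a\,H_2f+H_1f\,K_2a)+\sum_R\theta f\,\bK a .
\end{multline*}
By Lemma~\ref{LM:pot}, the first term is $\lesssim\sqrt{AN}$ and the last is $\lesssim A\|f\|$.
The middle term is $\lesssim A\|f\|$ by Lemma~\ref{LM:M} and Proposition~\ref{PROP:absorb}.
The supremum over $b$ yields $X\lesssim\sqrt{AN}+A\|f\|$.

\emph{Step 4: conclusion.}
Inserting this in \eqref{EQ:N}, we get $N\lesssim A\|f\|^2+\|f\|\sqrt{AN}$.
Since $N$ is finite, \eqref{EQ:goal} follows.
\end{proof}

\begin{cor}\label{COR:weak}
Suppose that $\sigma\{|F|>t\}\le Bt^{-2}\|F\|_\gamma^2$ for all polynomials $F$ and all $t>0$.
Then $[\sigma]_C\le4C_\gamma B$.
\end{cor}
\begin{proof}
Integration of the distribution function gives
$\int_S|F|\,d\sigma\le2\sqrt{B\sigma(S)}\,\|F\|_\gamma$. Thus $[\sigma]_B\le4B$.
\end{proof}

\section{Sharpness and comparison with positive kernels}\label{SEC:sharp}
\begin{prop}[Range of the positive test]\label{PROP:sharp}
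If $\gamma_1+\gamma_2<1$, then $\cE(\mu)\asymp\iint|k|\,d\mu\,d\mu$ for every finite positive measure $\mu$.
If $\gamma_1+\gamma_2\ge1$, there is a finite positive measure $\sigma$ on $\D^2$ with
\[
 [\sigma]_C<\infty,\qquad\iint|k|\,d\sigma\,d\sigma=\infty .
\]
\end{prop}
\begin{proof}
In the first case $|\arg k|\le(\gamma_1+\gamma_2)\pi/2<\pi/2$. The assertion follows from
\eqref{EQ:energy}, Fatou's lemma and the bound $|k(ry,ry')|\lesssim|k(y,y')|$.

In the second case put $\beta=\gamma_1+\gamma_2-1\in[0,1)$. Let $\nu$ be a probability measure on $\T$ with
$\nu(I)\asymp|I|^\beta$ for all arcs centred on its support. Take a Cantor measure if $\beta>0$ and a point
mass if $\beta=0$. Let $\sigma_0$ be the image of $m\times\nu$ under
$(\zeta,\lambda)\mapsto(\zeta,\zeta\lambda)$.

Fix $\zeta\in\T$ and $\lambda\in\operatorname{supp}\nu$. For $j\ge1$, the sets of $(\zeta',\lambda')$ with
\[
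 2^{-j-1}<|\zeta'-\zeta|\le2^{-j},\qquad|\lambda'-\lambda|\le2^{-j}
\]
are disjoint and have measure $\gtrsim2^{-j(1+\beta)}$. On the $j$th set the modulus of the kernel is
$\gtrsim2^{j(\gamma_1+\gamma_2)}=2^{j(1+\beta)}$. Hence $\iint|k|\,d\sigma_0\,d\sigma_0=\infty$.

On the other hand, orthogonality in $\zeta$ gives
\[
 \int|F|^2d\sigma_0=\sum_{n\ge0}\int\Big|\sum_{l=0}^n\widehat F(n-l,l)\lambda^l\Big|^2d\nu(\lambda).
\]
Suppose that a trigonometric polynomial $q$ has its frequencies in an interval of length $2^j$.
Then $|q|^2$ is dominated by a constant times its convolution with $2^j(1+2^j|t|)^{-2}$, so that
\[
 \int|q|^2d\nu\lesssim2^{j(1-\beta)}\int|q|^2dm,\qquad 1-\beta=(1-\gamma_1)+(1-\gamma_2).
\]
For fixed $n$, divide the indices $l$ according to $2^j\le\min(l,n-l)+1<2^{j+1}$.
Each $j$ gives at most two intervals of length at most $2^j$, and on them
\[
 2^{j(1-\beta)}\lesssim\Big(\frac{2^j}{n+1}\Big)^{1-\max(\gamma_1,\gamma_2)}\frac1{\omega_{(n-l,l)}} .
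\]
The first factors on the right are summable over $2^j\le n+1$, uniformly in $n$.
The triangle and Cauchy--Schwarz inequalities therefore give $[\sigma_0]_C<\infty$.

Finally, the images of $\sigma_0$ under the maps $y\mapsto ry$ are probability measures on $\D^2$ with Carleson
constants at most $[\sigma_0]_C$. By Fatou's lemma their positive energies tend to infinity as $r\to1$.
Choose such images $\sigma_i$ with $\iint|k|\,d\sigma_i\,d\sigma_i\ge8^i$, and put
$\sigma=\sum_{i\ge1}2^{-i}\sigma_i$.
\end{proof}

\begin{rem}[Relation to the tree conditions]
The box, Carleson and hereditary conditions of \cite{AMPVZ19,MPVZ20}, taken with the weight $w$,
all imply $\sum_Rw(R)\sigma(S(I)\times S(J))^2<\infty$. For the measure $\sigma_0$ above, the squares of each
generation contribute an amount bounded below to this sum. Thus none of these conditions is
necessary for \eqref{EQ:Carleson} when $\gamma_1+\gamma_2\ge1$.
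By Proposition~\ref{PROP:absorb}, the crossing part of the positive operator is nevertheless bounded,
uniformly over the regularizations of any Carleson measure.
\end{rem}

\begin{rem}[Limits of the argument]
The inequalities $\gamma_j<1$ are used in Lemmas~\ref{LM:M}, \ref{LM:avg}, \ref{LM:axis} and \ref{LM:pack},
and our bound for $C_\gamma$ is not uniform as $\gamma_j\to1$. The theorem therefore says nothing about the Hardy
space $H^2(\D^2)$, where even the biharmonic embedding requires testing on open sets \cite{Cha79}.
Proposition~\ref{PROP:cross} is a two-variable statement, and we do not claim an analogue of
Theorem~\ref{TH:main} in three or more variables.
\end{rem}

\begin{thebibliography}{AMPVZ19}

\bibitem[AMPS23]{AMPS23} N. Arcozzi, P. Mozolyako, K.-M. Perfekt and G. Sarfatti,
\emph{Bi-parameter potential theory and Carleson measures for the Dirichlet space on the bidisc},
Discrete Anal. (2023), Paper No. 22; arXiv:1811.04990.

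\bibitem[AMPVZ19]{AMPVZ19} N. Arcozzi, P. Mozolyako, G. Psaromiligkos, A. Volberg and P. Zorin-Kranich,
\emph{Bi-parameter Carleson embeddings with product weights}, arXiv:1906.11150.

\bibitem[ARS02]{ARS02} N. Arcozzi, R. Rochberg and E. Sawyer,
\emph{Carleson measures for analytic Besov spaces}, Rev. Mat. Iberoamericana \textbf{18} (2002), 443--510.

\bibitem[ARS08]{ARS08} N. Arcozzi, R. Rochberg and E. Sawyer,
\emph{Carleson measures for the Drury--Arveson Hardy space and other Besov--Sobolev spaces on complex balls},
Adv. Math. \textbf{218} (2008), 1107--1180.

\bibitem[Cha79]{Cha79} S.-Y. A. Chang,
\emph{Carleson measure on the bi-disc}, Ann. of Math. (2) \textbf{109} (1979), 613--620.

\bibitem[KS88]{KS88} R. Kerman and E. Sawyer,
\emph{Carleson measures and multipliers of Dirichlet-type spaces},
Trans. Amer. Math. Soc. \textbf{309} (1988), 87--98.

\bibitem[MPVZ20]{MPVZ20} P. Mozolyako, G. Psaromiligkos, A. Volberg and P. Zorin-Kranich,
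\emph{Carleson embedding on tri-tree and on tri-disc}, arXiv:2001.02373.

\bibitem[PP26]{PP26} M. Paparizos and G. Psaromiligkos,
\emph{Weighted Carleson embedding on product of trees in general dimension}, arXiv:2611.29082.

\bibitem[Ste80]{Ste80} D. A. Stegenga,
\emph{Multipliers of the Dirichlet space}, Illinois J. Math. \textbf{24} (1980), 113--139.

\bibitem[Tch08]{Tch08} E. Tchoundja,
\emph{Carleson measures for the generalized Bergman spaces via a $T(1)$-type theorem},
Ark. Mat. \textbf{46} (2008), 377--406.

\bibitem[Tok26]{Tok26} N. Tokmagambetov,
\emph{Product Pitt inequalities and signed Boas equivalences for general monotone functions},
arXiv:2610.41309.

\bibitem[VW12]{VW12} A. Volberg and B. D. Wick,
\emph{Bergman-type singular integral operators and the characterization of Carleson measures for
Besov--Sobolev spaces on the complex ball}, Amer. J. Math. \textbf{134} (2012), 949--992.

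\end{thebibliography}
\end{document}
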